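\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Basic Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\THH}{THH}

\title[Cell numbers and bounded commutativity]{Cell numbers of free modules and bounded commutativity for ring spectra}
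\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no commutativity condition of bounded arity forces a nonzero $\EE_1$-ring to have the invariant cell number property. This answers a question of Chedalavada and Riedel for every operad that is presented over $\EE_1$ in bounded arity. In particular, there is a nonzero homotopy commutative $\EE_1$-ring $R$ such that every $R^{\oplus N}$ can be built from three cells, and three is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct ring spectra that are commutative to any prescribed finite order, and over which free modules of arbitrarily large rank can be assembled from a bounded number of cells. Following Chedalavada and Riedel \cite{CR}, an $\EE_1$-ring has the \emph{invariant cell number property} if a free module of rank $N$ is never a retract of a module with fewer than $N$ cells. They prove that every nonzero $\EE_4$-ring has this property, and they ask for which $\infty$-operads $\cO$ under $\EE_1$ the same is true of $\cO$-algebras. We settle their question for all operads obtained from $\EE_1$ by adding operations and homotopies of bounded arity, and hence for all operads finitely presented over $\EE_1$. None of these operads forces the property.

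\begin{assumption}
We fix a field $k$, of any characteristic, and an integer $n\geq 2$. Gradings are homological, and $L$ denotes the graded field $k[t^{\pm1}]$ with $t$ in degree $-2$. Operads have one color, and modules are right modules.
\end{assumption}

\begin{rem}
A \emph{free module of rank $N$} over an $\EE_1$-ring $R$ is a sum of $N$ shifts of $R$. A module $M$ \emph{has $c$ cells} if there are maps $0=M_0\to M_1\to\dots\to M_c\simeq M$ whose successive cofibers are shifts of $R$. One module can have $c$ cells for many values of $c$.
\end{rem}

Our main result is Theorem \ref{thm:main}. We begin with its simplest case, which concerns homotopy commutative rings.

The closest earlier results are these: (i) Leavitt \cite{Leavitt} constructs noncommutative discrete rings with $R\cong R^{\oplus N}$, so that an $\EE_1$-structure alone imposes no bound; (ii) Riedel \cite{Riedel} shows that a free module of rank $N$ needs $N$ cells over an $\EE_\infty$-ring in which $2$ is not invertible; (iii) Chedalavada--Riedel \cite[Theorem A]{CR} treat retracts, and all nonzero $\EE_4$-rings; and (iv) Dyckerhoff's minimal models for matrix factorizations \cite{Dyckerhoff} include exterior algebras with a higher product equal to a unit. The rings in (iv) can have torsion in $K_0$. They still have the invariant cell number property, because their homotopy is finite dimensional over a graded field.

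\begin{thm}[Three cells for homotopy commutative rings]
\label{thm:three}
There is a nonzero homotopy commutative $\EE_1$-algebra $R$ over $k$ such that $R^{\oplus N}$ has three cells for every $N\geq1$.
\end{thm}

The number three cannot be lowered, even if retracts are allowed.

\begin{thm}[Two cells for homotopy commutative rings]
\label{thm:two}
Let $R$ be a nonzero $\EE_1$-ring such that $\pi_*R$ is graded commutative. If $c\leq 2$, then no free module of rank greater than $c$ is a retract of a module with $c$ cells.
\end{thm}

Homotopy commutativity is imposed on $\EE_1$ by attaching one cell in arity $2$. More generally, an operad under $\EE_1$ is \emph{presented in arities $\leq n$} if it is built from $\EE_1$ by attaching cells in arities $\leq n$ (Definition \ref{defn:bounded}). There is no restriction on the number of cells or on their dimensions. For instance, one may attach cells until the spaces of operations of arity $\leq n$ are all contractible, as they are in $\EE_\infty$.

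\begin{thm}[Cell numbers for operads of bounded arity]
\label{thm:main}
There is a nonzero $\EE_1$-algebra $R$ over $k$ with the following properties.
\begin{itemize}
\item[(a)] The $\EE_1$-structure of $R$ extends to an $\cO$-algebra structure, for every operad $\cO$ under $\EE_1$ that is presented in arities $\leq n$.
\item[(b)] The module $R^{\oplus N}$ has $2n-1$ cells for every $N\geq1$.
\item[(c)] The spectra $K(R)$ and $\THH(R)$ are zero.
\end{itemize}
In particular, every compact operad under $\EE_1$ has a nonzero algebra in spectra without the invariant cell number property.
\end{thm}

The ring $R$ is a tensor product of algebras that agree with trivial square-zero extensions through arity $n$. We call a minimal, strictly unital $A_\infty$-algebra $L\oplus V$ \emph{$n$-trivial} if its products of arity $\leq n$ vanish on $V$ (Definition \ref{defn:trivial}). For these algebras we determine the exact range in which cell numbers are invariant.

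\begin{thm}[Sharp range for $n$-trivial algebras]
\label{thm:sharp}
\
\begin{itemize}
\item[(a)] Let $A$ be $n$-trivial and $c\leq 2n-2$. Then no free $A$-module of rank greater than $c$ is a retract of a module with $c$ cells.
\item[(b)] For each $N\geq 1$ there is an $n$-trivial algebra $A_N$ such that $\Sigma^{-1}A_N^{\oplus N}$ has $2n-1$ cells, all of dimension zero.
\end{itemize}
\end{thm}

Part (b) comes from the following existence theorem. It allows us to prescribe a whole system of $2n$-fold Massey products with values in $L$, without creating any products of arity $\leq n$. We write $b_j$ for the $j$-th product on the suspension $sA$.

\begin{thm}[Realization of central elements of Koszul algebras]
\label{thm:realization}
Let $B$ be a Koszul algebra over $k$ with $B_1$ finite dimensional, and let $\omega\in B_{2n}$ be central. Then there are an $n$-trivial algebra $A$, with unit $e\in sA$, and an element $\alpha\in B_1\otimes(sA)_0$ such that
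\begin{align*}
b_j(\alpha,\dots,\alpha)=
\begin{cases}
\omega\otimes te & \text{if } j=2n,\\
0 & \text{if } j\neq 2n
\end{cases}
\end{align*}
in $B_j\otimes sA$.
\end{thm}

\begin{rem}[The method]
An algebra with a splitting of its unit is dual to a tensor algebra with a derivation $d$ and a curvature $h$ satisfying $d^2=[h,-]$; this duality is due to Positselski \cite{Positselski}. For an $n$-trivial algebra, $d$ raises word length by at least $n$. A noncentral curvature can therefore first appear in length $2n$. To produce one, we attach generators to kill cycles, as in Tate \cite{Tate}, but we kill only cycles of length exactly $n+1$. The main step is to show that this kills all the relevant longer cycles as well (Proposition \ref{prop:exact}). The curvature is then introduced through a sequence of higher homotopies, in the manner of Shamash and Eisenbud \cite{Eisenbud, Shamash}.
\end{rem}

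\begin{rem}[Unbounded arity]
We do not classify all operads that force the invariant cell number property. Theorem \ref{thm:main} shows that each of them needs cells of arbitrarily large arity, and it makes no assertion about operads such as $\EE_2$ and $\EE_3$. For $n\geq3$, we prove that the number $2n-1$ is optimal only among $n$-trivial algebras.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes our conventions on operads, $A_\infty$-algebras and Koszul algebras. Section \ref{sec:proofs} contains the proofs. We first establish Theorem \ref{thm:realization}, and apply it to an algebra of cyclic matrices to obtain Theorem \ref{thm:sharp}(b). Theorems \ref{thm:main} and \ref{thm:three} follow by taking tensor products. The proof of Theorem \ref{thm:two} is independent of the rest and comes last.

\section{Preliminaries}
\label{sec:prelim}

This section collects the definitions and standard facts that reduce our theorems to algebra. For algebras over $\infty$-operads we refer to \cite{Lurie}, and for $A_\infty$-algebras to \cite{LH, Seidel}.

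\begin{defn}
\label{defn:bounded}
Let $\Op$ be the $\infty$-category of one-colored operads in spaces. For $j\geq0$, let $G_j\in\Op_{\EE_1/}$ be obtained from $\EE_1$ by freely adjoining one operation of arity $j$. An object of $\Op_{\EE_1/}$ is \emph{presented in arities $\leq n$} if it lies in the smallest full subcategory that contains $G_0,\dots,G_n$ and is closed under colimits.
\end{defn}

Attaching an $m$-cell in arity $j$ means forming a pushout along $S^{m-1}\otimes G_j\to G_j$. The definition therefore covers the operads described in the introduction.

\begin{prop}
\label{prop:operads}
Let $\cO,\cK\in\Op_{\EE_1/}$.
\begin{itemize}
\item[(a)] If $\cO$ is presented in arities $\leq n$ and $\cK(j)$ is contractible for $0\leq j\leq n$, then there is a map $\cO\to\cK$ under $\EE_1$.
\item[(b)] If $\cO$ is compact, then it is presented in arities $\leq m$ for some $m$.
\end{itemize}
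\end{prop}

\begin{proof}
The space of maps $G_j\to\cK$ under $\EE_1$ is $\cK(j)$. The objects whose space of maps to $\cK$ is contractible are closed under colimits, which proves (a). The functors $\cK\mapsto\cK(j)$ preserve filtered colimits and jointly detect equivalences, so the $G_j$ are compact generators. Hence a compact object is a retract of an object built from finitely many $G_j$ by finite colimits. This proves (b).
\end{proof}

A \emph{minimal, strictly unital $A_\infty$-algebra} over $L$ is a graded $L$-module $A$, with $L$-linear maps $b_j\colon(sA)^{\otimes j}\to sA$ of degree $-1$ for $j\geq2$, and an element $e\in(sA)_1$. We set $b_1=0$. The maps satisfy the Stasheff identities
\begin{align*}
\sum b_{p+1+r}(\id^{\otimes p}\otimes b_q\otimes \id^{\otimes r})=0,
\end{align*}
with the Koszul sign rule. The unit satisfies $b_2(e,y)=y$ and $b_2(y,e)=(-1)^{|y|+1}y$, and for $j\geq3$ the map $b_j$ vanishes whenever one of its inputs is $e$. Such an algebra determines an $\EE_1$-algebra over $k$ with homotopy groups $A$.

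Suppose that $sA=Le\oplus W$ with $e\neq0$. On $W^{\otimes j}$ write $b_j=\mu_j+\lambda_je$, where $\mu_j$ takes values in $W$ and $\lambda_j$ takes values in $L$. Put $\mu=\sum\mu_j$ and $\lambda=\sum\lambda_j$, and let $D$ be the coderivation of $\bigoplus_jW^{\otimes j}$ determined by $\mu$. The Stasheff identities with an input equal to $e$ follow from the unit conditions. Those with all inputs in $W$ have the two components
\begin{align}
\label{eq:stasheff}
\mu D+\lambda\otimes\id-\id\otimes\lambda=0,\qquad \lambda D=0.
\end{align}
Thus the $A_\infty$-structure amounts to maps $\mu$ and $\lambda$, of degrees $-1$ and $-2$, that satisfy \eqref{eq:stasheff}.

\begin{defn}
\label{defn:trivial}
An \emph{$n$-trivial algebra} is a minimal, strictly unital $A_\infty$-algebra over $L$ with a decomposition $sA=Le\oplus W$, where $e\neq 0$, such that $\mu_j=0$ and $\lambda_j=0$ for $j\leq n$.
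\end{defn}

An $n$-trivial algebra is nonzero, and its homotopy ring is a trivial square-zero extension of $L$.

\begin{prop}
\label{prop:Kn}
There is an operad $\cK$ under $\EE_1$, with $\cK(j)$ contractible for $0\leq j\leq n$, such that the $\EE_1$-structure of every $n$-trivial algebra extends to a $\cK$-algebra structure in $\Mod_k$.
\end{prop}

\begin{proof}
Let $\cA$ be the dg operad over $k$ of strictly unital $A_\infty$-algebras. The complexes $\cA(0)$ and $\cA(1)$ are spanned by the unit and the identity. For $j\geq2$, the complex $\cA(j)$ consists of the cellular chains on $j!$ copies of the associahedron \cite{Stasheff}; it is spanned by composites of products of arities between $2$ and $j$. The map from $\cA$ to the unital associative operad is a quasi-isomorphism.

Let $\cP$ be the quotient of $\cA$ by the dg ideal of operations that act as zero on all $n$-trivial algebras. In an $n$-trivial algebra the binary product is associative and graded commutative, and the products of arities $3,\dots,n$ vanish. Hence for $j\leq n$ we have $\cP(j)=k$, spanned by the $j$-fold product in degree zero.

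The functor from chain complexes to $\Mod_k$ is symmetric monoidal. So is the linearization functor $k[-]$ from spaces to $\Mod_k$, whose right adjoint is $\Omega^\infty$. By change of enrichment \cite{CH, Haugseng}, the map $k[\EE_1]\simeq\cA\to\cP$ has an adjoint $\EE_1\to\Omega^\infty\cP$, and every $\cP$-algebra is an algebra over $\Omega^\infty\cP$ in $\Mod_k$.

Let $\cK(j)\subset\Omega^\infty\cP(j)$ be the union of those components $p\in H_0\cP(j)$ for which $p(1,\dots,1)=1$ in $\cP(0)=k$. These components are closed under composition and permutation, and they contain the image of $\EE_1$. They therefore form an operad under $\EE_1$. For $j\leq n$, the space $\cK(j)$ is the point $1$ of the discrete space $k$.
\end{proof}

We describe cell modules by twisted complexes; see \cite[Section 3]{Seidel} and \cite[Chapter 7]{LH}. For finite dimensional graded $k$-vector spaces $U,U'$, consider the spaces $\Hom(U,U')\otimes sA$, and extend the $b_j$ to them by composing linear maps. A \emph{twisted complex} is a pair $(U,\delta)$, where $\delta\in\Hom(U,U)\otimes sA$ has degree zero, is strictly triangular in some homogeneous basis, and satisfies $\sum_jb_j(\delta,\dots,\delta)=0$. Inserting the twisting elements in all possible ways defines operations
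\begin{align*}
b_1^\tw(f)&=\sum b(\delta,\dots,\delta,f,\delta,\dots,\delta),\\
b_2^\tw(g,f)&=\sum b(\delta,\dots,\delta,g,\delta,\dots,\delta,f,\delta,\dots,\delta).
\end{align*}
We use the following standard description.

\begin{prop}
\label{prop:twisted}
A twisted complex $(U,\delta)$ determines an $A$-module with one cell for each element of a homogeneous basis of $U$. Every module with $c$ cells arises in this way with $\dim U=c$. The graded group of homotopy classes of maps between two such modules is the desuspension of the homology of $b_1^\tw$. Composition is induced, up to sign, by $b_2^\tw$, and the identity is represented by $\id\otimes e$.
\end{prop}

\begin{defn}
Let $B=k\oplus B_1\oplus B_2\oplus\cdots$ be a graded algebra. A nonnegatively graded $B$-module $M=\bigoplus_mM^m$ is \emph{$r$-regular} if $\Tor_s^B(M,k)$ vanishes in degrees greater than $s+r$ for every $s\geq0$. The algebra $B$ is \emph{Koszul} if $k$ is $0$-regular.
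\end{defn}

The grading of $B$ is a weight and contributes no signs. A Koszul algebra is generated by $B_1$, and its augmentation ideal $B_{>0}$ is $1$-regular. The next proposition is also standard; compare \cite{AE}.

\begin{prop}
\label{prop:regular}
Let $B$ be Koszul, and let $M$ be an $r$-regular module with $r\geq 1$.
\begin{itemize}
\item[(a)] The submodule $M^{\geq r}$ is $r$-regular and is generated in degree $r$.
\item[(b)] If $F$ is free on generators of degree zero and $F\to M$ is a surjection that raises degree by $r$, then its kernel is $1$-regular.
\end{itemize}
\end{prop}

\begin{proof}
The module $M/M^{\geq r}$ has a finite filtration by sums of copies of $k$ in degrees less than $r$, so it is $(r-1)$-regular. The long exact sequence for $\Tor$ shows that $M^{\geq r}$ is $r$-regular, and the case $s=0$ gives the statement about generators. Part (b) follows from the long exact sequence for the surjection.
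\end{proof}

\section{Homological Analysis of Curved Tensor Algebras}
\label{sec:proofs}

We now prove the theorems stated in the introduction.

\subsection{Proof of the realization theorem}

Throughout this subsection, $B$ is a Koszul algebra with $B_1$ finite dimensional.

\begin{defn}
\label{defn:Q}
We construct a vector space $X=\bigoplus_{i\geq0}X_i$ and a derivation $\partial$ of the tensor algebra $Q=\bigoplus_jX^{\otimes j}$. We call $i$ the \emph{level} and $j$ the \emph{length}. The level of a word is the sum of the levels of its letters, and signs are determined by level.
\begin{itemize}
\item Set $X_0=B_1$ and $\partial X_0=0$.
\item Let $\phi\colon Q\to B$ be the algebra map that is the identity on $X_0$ and zero on $X_i$ for $i>0$. Write $I$ for its kernel, $I^j$ for the part of $I$ of length $j$, and $I^j_i$ for the part of length $j$ and level $i$.
\item The space $I_i^{n+1}$ involves only $X_0,\dots,X_i$. Let $X_{i+1}$ be a copy of the space of $\partial$-cycles in $I_i^{n+1}$, and let $\partial$ map it identically onto that space.
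\end{itemize}
\end{defn}

Each $X_i$ is finite dimensional, and hence so is the part of $Q$ of any given length and level. The derivation $\partial$ raises length by $n$ and lowers level by one. It satisfies $\partial^2=0$ and $\phi\partial=0$, since these identities hold on generators. Every element of positive level lies in $I$.

For $j\geq n+1$, let $P(i,j)$ denote the following statement:
\begin{align*}
\text{every cycle in $I_i^j$ belongs to $\partial I_{i+1}^{j-n}$.}
\end{align*}
By construction, $P(i,n+1)$ holds for all $i$. We pass to longer words by filtering according to the first letter.

\begin{prop}
\label{prop:prefix}
Let $j\geq n+1$, and assume $P(i',j)$ for all $i'\leq i$. Then every cycle of level $i$ in $X\otimes I^j$ is the boundary of an element of $X\otimes I^{j-n}$.
\end{prop}

\begin{proof}
For $x\in X_l$ and $y\in I^{j-n}$ we have
\begin{align}
\label{eq:leibniz}
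\partial(xy)=(\partial x)y+(-1)^lx\,\partial y.
\end{align}
Both terms lie in $X\otimes I^j$, because $I$ is an ideal. Since $\partial x$ has level $l-1$, every word in $(\partial x)y$ begins with a letter of level less than $l$.

Let $z\in X\otimes I^j$ be a nonzero cycle of level $i$, and let $l$ be the largest level of a first letter in $z$. Choose a basis $\{x_a\}$ of $X_l$, and write the component of $z$ in $X_l\otimes I^j$ as $\sum x_az_a$. The component of $\partial z$ with first letter in $X_l$ is $(-1)^l\sum x_a\partial z_a$, so each $z_a$ is a cycle. By $P(i-l,j)$ we may write $z_a=\partial y_a$ with $y_a\in I^{j-n}$. By \eqref{eq:leibniz}, the cycle
\begin{align*}
z-(-1)^l\partial\Bigl(\sum x_ay_a\Bigr)
\end{align*}
lies in $X\otimes I^j$ and has all its first letters of level less than $l$. After at most $l+1$ such steps we reach zero.
\end{proof}

\begin{prop}[Exactness in all lengths]
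\label{prop:exact}
For each $j\geq n+1$, every cycle in $I^j$ belongs to $\partial I^{j-n}$.
\end{prop}

\begin{proof}
Let $J$ be the kernel of the map $X\otimes B\to B$ that sends $x\otimes b$ to $\phi(x)b$. It is a graded $B$-module, with $J^m\subset X\otimes B_m$. The map $\id\otimes\phi$ gives exact sequences
\begin{align}
\label{eq:ses}
0\longrightarrow X\otimes I^m\longrightarrow I^{m+1}\longrightarrow J^m\longrightarrow0\qquad(m\geq0).
\end{align}
Since $\phi\partial=0$, the derivation $\partial$ induces the $B$-linear map
\begin{align*}
\bar\partial\colon J^m\to J^{m+n},\qquad \bar\partial(x\otimes b)=(\id\otimes\phi)(\partial x)\cdot b.
\end{align*}
The summands of $J$ by level are $J_0=\ker(B_1\otimes B\to B_{>0})$ and $J_i=X_i\otimes B$ for $i>0$. Let $Z_i$ be the kernel of $\bar\partial$ on $J_i$. Then $Z_0=J_0$ is $1$-regular by Proposition \ref{prop:regular}(b).

We argue by induction on $i$. Assume that $Z_i$ is $1$-regular, and that $P(i',j)$ holds for all $i'<i$ and all $j\geq n+1$. We will show that $Z_{i+1}$ is $1$-regular and that $P(i,j)$ holds for all $j\geq n+1$.

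First we check that $\bar\partial\colon X_{i+1}\to Z_i^n$ is onto. Let $\bar z\in Z_i^n$, and lift it to $z\in I_i^{n+1}$. By \eqref{eq:ses}, the cycle $\partial z$ lies in $X\otimes I^{2n}$. It has level $i-1$, so Proposition \ref{prop:prefix} provides $z'\in X\otimes I^n$ of level $i$ with $\partial z'=\partial z$. (If $i=0$, take $z'=0$.) Now $z-z'$ is a cycle in $I_i^{n+1}$, so it equals $\partial x$ for some $x\in X_{i+1}$. Its image in $J^n$ is $\bar z$, and therefore $\bar\partial x=\bar z$.

The module $Z_i$ is $1$-regular and hence $n$-regular. By Proposition \ref{prop:regular}(a), the submodule $Z_i^{\geq n}$ is $n$-regular and is generated by $Z_i^n$. We obtain an exact sequence
\begin{align}
\label{eq:syzygy}
0\longrightarrow Z_{i+1}\longrightarrow X_{i+1}\otimes B\xrightarrow{\ \bar\partial\ }Z_i^{\geq n}\longrightarrow0,
\end{align}
and $Z_{i+1}$ is $1$-regular by Proposition \ref{prop:regular}(b).

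Finally we prove $P(i,j)$ by induction on $j$, starting from $j=n+1$. Assume $P(i,j)$, and let $z\in I_i^{j+1}$ be a cycle. Its image in $J^j$ lies in $Z_i^{\geq n}$. By \eqref{eq:syzygy} and \eqref{eq:ses}, there is $y\in I_{i+1}^{j+1-n}$ such that $z-\partial y$ lies in $X\otimes I^j$. By Proposition \ref{prop:prefix}, this cycle is the boundary of an element of $X\otimes I^{j-n}\subset I^{j+1-n}$. This proves $P(i,j+1)$.
\end{proof}

We next deform $\partial$ so that its square is an inner derivation. Brackets denote graded commutators.

\begin{prop}[Introducing curvature]
\label{prop:curvature}
Let $\omega\in B_{2n}$ be central. There are derivations $d_r$ of $Q$ for $r\geq0$, and elements $h_r\in Q$ for $r\geq1$, such that
\begin{itemize}
\item[(a)] $d_r$ raises length by $n$ and level by $2r-1$, and $d_0=\partial$;
\item[(b)] $h_r$ has length $2n$ and level $2r-2$, and $\phi(h_1)=\omega$;
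\item[(c)] the formal series $d=\sum t^rd_r$ and $h=\sum t^rh_r$ satisfy $d^2=[h,-]$ and $dh=0$.
\end{itemize}
Moreover, $\phi d=0$ and $\phi(h)=t\omega$.
\end{prop}

\begin{proof}
Let $r\geq1$, and suppose that the partial sums $d=\sum_{a<r}t^ad_a$ and $h=\sum_{a<r}t^ah_a$ satisfy (c) modulo $t^r$. For $r=1$ this says that $\partial^2=0$. Write
\begin{align*}
d^2-[h,-]\equiv t^r\theta,\qquad dh\equiv t^ry\pmod{t^{r+1}}.
\end{align*}
Here $\theta$ is a derivation that raises length by $2n$ and level by $2r-2$, and $y$ has length $3n$ and level $2r-3$.

We first choose $h_r$ with $\partial h_r=-y$. If $r=1$, then $\theta$ and $y$ are zero, and we take for $h_1$ any lift of $\omega$ to $X_0^{\otimes 2n}$. Suppose $r\geq2$. Since $[h,h]=0$ and $h$ is divisible by $t$, we have
\begin{align*}
t^r\partial y\equiv d^2h\equiv t^r\theta(h)\equiv0\pmod{t^{r+1}}.
\end{align*}
Thus $y$ is a cycle. It has positive level, so it lies in $I^{3n}$, and Proposition \ref{prop:exact} provides $h_r$.

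The identity $[d,\,d^2-[h,-]]=-[dh,-]$ gives $[\partial,\theta]=-[y,-]$. It follows that the derivation $\psi=\theta-[h_r,-]$ commutes with $\partial$. We now construct $d_r$ with
\begin{align}
\label{eq:homotopy}
\partial d_r+d_r\partial=-\psi.
\end{align}
Suppose that $d_r$ has been defined on the generators of level less than $i$, and that \eqref{eq:homotopy} holds on them. Then \eqref{eq:homotopy} holds on the subalgebra they generate. For a basis element $x\in X_i$, this subalgebra contains $\partial x$, and we put
\begin{align*}
z=\psi(x)+d_r(\partial x).
\end{align*}
Applying \eqref{eq:homotopy} to $\partial x$ shows that $\partial z=\partial\psi(x)-\psi(\partial x)=0$. The element $z$ has length $2n+1$ and level $i+2r-2$. If this level is positive, then $z\in I$. Otherwise $i=0$ and $r=1$, and $z=-[h_1,x]$ lies in $I$ because $\omega$ is central. By Proposition \ref{prop:exact} we can choose $d_r(x)\in I^{n+1}_{i+2r-1}$ with $\partial d_r(x)=-z$. This extends \eqref{eq:homotopy} to $X_i$.

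The sums $d+t^rd_r$ and $h+t^rh_r$ now satisfy (c) modulo $t^{r+1}$, which completes the induction. The last assertion holds because $\phi\partial=0$ and $\phi$ vanishes in positive levels.
\end{proof}

\begin{thm}[Theorem \ref{thm:realization} restated]
Let $B$ be a Koszul algebra with $B_1$ finite dimensional, and let $\omega\in B_{2n}$ be central. There are an $n$-trivial algebra $A$ and an element $\alpha\in B_1\otimes(sA)_0$ such that $b_{2n}(\alpha,\dots,\alpha)=\omega\otimes te$ and $b_j(\alpha,\dots,\alpha)=0$ for $j\neq2n$.
\end{thm}

\begin{proof}
Let $W=L\otimes_k\bigoplus_iX_i^*$, with $X_i^*$ in degree $-i$. We regard $\xi\in W^{\otimes j}$ as an $L$-valued functional on $X^{\otimes j}$, using the Koszul sign rule. With $d$ and $h$ as in Proposition \ref{prop:curvature}, define
\begin{align*}
D\xi=(-1)^{|\xi|}\sum_{r\geq 0}t^r\,\xi\circ d_r,\qquad \lambda(\xi)=\sum_{r\geq 1}t^r\,\xi(h_r).
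\end{align*}
The sums are finite, since $\xi$ vanishes in all sufficiently large levels. Since $Q$ is finite dimensional in each length and level, $D$ is a coderivation of $\bigoplus_jW^{\otimes j}$. Its only component is a map $\mu\colon W^{\otimes(n+1)}\to W$, and $\lambda$ is supported on $W^{\otimes2n}$. As $t$ has degree $-2$, these maps have degrees $-1$ and $-2$.

For $\xi\in W^{\otimes(2n+1)}$ and $x\in X$ we have
\begin{align*}
(D^2\xi)(x)=-\xi(d^2x)=-\xi(hx)+\xi(xh).
\end{align*}
Every $h_r$ has even level, so this says that $\mu D=-\lambda\otimes\id+\id\otimes\lambda$. The identity $dh=0$ gives $\lambda D=0$. Hence \eqref{eq:stasheff} holds, and $sA=Le\oplus W$ defines an $n$-trivial algebra. Its only products that can be nonzero on $W$ are $b_{n+1}=\mu$ and $b_{2n}=\lambda e$.

Let $\alpha\in B_1\otimes X_0^*$ be the element that corresponds to the identity of $B_1=X_0$. If we multiply the $B$-components of $\alpha^{\otimes j}$, we obtain the element of $B_j\otimes W^{\otimes j}$ that corresponds to $\phi\colon X^{\otimes j}\to B_j$. Therefore $b_{n+1}(\alpha,\dots,\alpha)$ corresponds to $\phi d=0$, and $b_{2n}(\alpha,\dots,\alpha)=\phi(h)\otimes e=\omega\otimes te$.
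\end{proof}

\subsection{Proof of the sharp range for $n$-trivial algebras}

We apply Theorem \ref{thm:realization} to the following algebra. Let $U=\bigoplus_{i\in\ZZ/2n}U_i$, where the $U_i$ are nonzero finite dimensional vector spaces. For $j\geq0$ put
\begin{align*}
H_j=\bigoplus_{i\in\ZZ/2n}\Hom(U_i,U_{i+j}).
\end{align*}
Composition makes $H=\bigoplus_{j\geq0}H_j$ a graded algebra. Let $B$ be the subalgebra $k\oplus H_{>0}$. The identity of $U$, regarded as an element of $H_{2n}$, is a central element $\omega\in B_{2n}$.

\begin{prop}
\label{prop:koszul}
The algebra $B$ is Koszul.
\end{prop}

\begin{proof}
For a graded $B$-module $M$, let $\tau_s(M)$ be the supremum of the degrees in which $\Tor^B_s(M,k)$ is nonzero. The algebra $H_0$ is semisimple. Since every $U_i$ is nonzero, composition gives an isomorphism $H_1\otimes_{H_0}H\cong B_{>0}$. Hence $B_{>0}$ is a summand of a sum of copies of $H$, shifted up by one, and
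\begin{align*}
\tau_{s+1}(k)=\tau_s(B_{>0})\leq\tau_s(H)+1.
\end{align*}
The quotient $H/B$ is a sum of copies of $k$ in degree zero, so $\tau_s(H)\leq\max\{0,\tau_s(k)\}$. Since $\tau_0(k)=0$, induction gives $\tau_s(k)\leq s$.
\end{proof}

\begin{thm}[Theorem \ref{thm:sharp} restated]
\
\begin{itemize}
\item[(a)] Let $A$ be $n$-trivial and $c\leq 2n-2$. Then no free $A$-module of rank greater than $c$ is a retract of a module with $c$ cells.
\item[(b)] For each $N\geq 1$ there is an $n$-trivial algebra $A_N$ such that $\Sigma^{-1}A_N^{\oplus N}$ has $2n-1$ cells, all of dimension zero.
\end{itemize}
\end{thm}

\begin{proof}
We start with (a). If $A$ is finite dimensional over $L$, then a module $M$ with $c$ cells satisfies $\dim_L\pi_*M\leq c\dim_LA$, and the claim follows. We may therefore assume $\dim_LW\geq2$.

Since $\mu_j=0$ for $j\leq n$, the composite $\mu D$ vanishes in lengths $\leq 2n$. For $j<2n$, equation \eqref{eq:stasheff} thus gives
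\begin{align*}
\lambda_j(w_0,\dots,w_{j-1})\,w_j=w_0\,\lambda_j(w_1,\dots,w_j).
\end{align*}
Choosing $w_0\notin Lw_j$ shows that $\lambda_j=0$. Let $\epsilon\colon sA\to Le$ be the projection. We conclude that $\epsilon b_j=0$ for $3\leq j<2n$, while $\epsilon b_2=b_2(\epsilon\otimes\epsilon)$.

Suppose that a free module $F$ of rank $N$ is a retract of a twisted complex $(U,\delta)$ with $\dim U=c$. Since $b_1^\tw$ vanishes on the endomorphisms of $F$, Proposition \ref{prop:twisted} gives cycles $f,g$ with $b_2^\tw(g,f)=\id\otimes e$. A nonzero term $b_j(g,\delta,\dots,\delta,f)$ contains at most $c-1$ copies of $\delta$, so $j\leq c+1<2n$. After applying $\epsilon$, only the term with $j=2$ remains. The identity of an $N$-dimensional graded $L$-module therefore factors through a $c$-dimensional one, and $N\leq c$.

For (b), take $U_0=k^N$ and $U_i=k$ for $1\leq i\leq2n-1$, all in homological degree zero. Apply Theorem \ref{thm:realization} to the algebra $B$ of Proposition \ref{prop:koszul} and its central element $\omega$. This gives an $n$-trivial algebra $A_N$ and an element $\alpha=\sum_i\alpha_i$, where $\alpha_i\in\Hom(U_i,U_{i+1})\otimes sA_N$. Taking components with source $U_i$, we obtain
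\begin{align}
\label{eq:cyclic}
b_j(\alpha_{i+j-1},\dots,\alpha_{i+1},\alpha_i)=
\begin{cases}
\id_{U_i}\otimes te & \text{if } j=2n,\\
0 & \text{if } j\neq2n,
\end{cases}
\end{align}
with indices modulo $2n$. Put
\begin{align*}
U'=U_1\oplus\dots\oplus U_{2n-1},\qquad\delta=\alpha_1+\dots+\alpha_{2n-2},\qquad f=\alpha_0,\qquad g=\alpha_{2n-1}.
\end{align*}
The element $\delta$ is strictly triangular. Every composable string formed from the summands of $\delta$ and at most one of $f,g$ has length less than $2n$. By \eqref{eq:cyclic}, the pair $M=(U',\delta)$ is therefore a twisted complex, and $f\colon(U_0,0)\to M$ and $g\colon M\to(U_0,0)$ are cycles.

The only composable string that occurs in $b_2^\tw(g,f)$ is the full circuit starting at $U_0$. The strings of length $2n$ that occur in $b_2^\tw(f,g)$ are the full circuits starting at $U_1,\dots,U_{2n-1}$, each exactly once. All entries have degree zero, so no signs arise, and \eqref{eq:cyclic} gives
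\begin{align*}
b_2^\tw(g,f)=\id_{U_0}\otimes te,\qquad b_2^\tw(f,g)=\id_{U'}\otimes te.
\end{align*}
Since $t$ is invertible, $f$ is an equivalence. It has degree $-1$ after desuspension, so $\Sigma^{-1}A_N^{\oplus N}\simeq M$. The module $M$ has $2n-1$ cells of dimension zero.
\end{proof}

\subsection{Proof of the main theorem}

It remains to combine the algebras $A_N$ into a single ring.

\begin{thm}[Theorem \ref{thm:main} restated]
There is a nonzero $\EE_1$-algebra $R$ over $k$ such that
\begin{itemize}
\item[(a)] its $\EE_1$-structure extends to an $\cO$-algebra structure, for every operad $\cO$ under $\EE_1$ that is presented in arities $\leq n$;
\item[(b)] $R^{\oplus N}$ has $2n-1$ cells for every $N\geq1$;
\item[(c)] $K(R)$ and $\THH(R)$ are zero.
\end{itemize}
In particular, every compact operad under $\EE_1$ has a nonzero algebra in spectra without the invariant cell number property.
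\end{thm}

\begin{proof}
Let $\cK$ be the operad of Proposition \ref{prop:Kn}, so that each $A_N$ is a $\cK$-algebra in $\Mod_k$. Since $\cK(0)$ is contractible, $k$ is the initial $\cK$-algebra. Tensor products and filtered colimits of $\cK$-algebras are computed on underlying modules \cite[Sections 3.2.3 and 3.2.4]{Lurie}. Using the unit maps, define
\begin{align*}
R_m=A_1\otimes_k\dots\otimes_kA_m,\qquad R=\operatorname*{colim}_mR_m.
\end{align*}
By the K\"unneth theorem the transition maps are injective on homotopy groups, so $R$ is nonzero. Part (a) follows from Proposition \ref{prop:operads}(a). Part (b) follows from Theorem \ref{thm:sharp}(b), by suspending and extending scalars along $A_N\to R$.

For (c), let $T$ denote $K$ or $\THH$, applied to perfect modules. Both satisfy additivity and commute with filtered colimits \cite{BGT}. The map $\rho_m\colon\pi_*T(R_{m-1})\to\pi_*T(R_m)$ is induced by the functor $P\mapsto P\otimes_kA_m$. By Theorem \ref{thm:sharp}(b), the functor $P\mapsto P\otimes_k\Sigma^{-1}A_m^{\oplus m}$ has a filtration with $2n-1$ quotients, each equivalent to $P\mapsto P\otimes_kA_m$. Additivity gives
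\begin{align*}
(m+2n-1)\rho_m=0.
\end{align*}
The composite $\rho_{m+1}\rho_m$ is thus killed by two consecutive integers, so it is zero. Passing to the colimit shows that $T(R)$ is zero.

The last assertion follows from Proposition \ref{prop:operads}(b), together with (a) and the case $N=2n$ of (b).
\end{proof}

\begin{thm}[Theorem \ref{thm:three} restated]
There is a nonzero homotopy commutative $\EE_1$-algebra $R$ over $k$ such that $R^{\oplus N}$ has three cells for every $N\geq1$.
\end{thm}

\begin{proof}
Take $n=2$ in Theorem \ref{thm:main}, and let $\cO$ be obtained from $\EE_1$ by attaching a path between the two components of $\EE_1(2)$.
\end{proof}

\subsection{Proof of the two-cell theorem}

This last argument uses only exact sequences of homotopy groups, and it needs no ground field.

\begin{thm}[Theorem \ref{thm:two} restated]
Let $R$ be a nonzero $\EE_1$-ring such that $\pi_*R$ is graded commutative. If $c\leq 2$, then no free module of rank greater than $c$ is a retract of a module with $c$ cells.
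\end{thm}

\begin{proof}
By adding or discarding free summands, it is enough to rule out a free retract of rank three in a module $M$ with two cells. We work with homogeneous maps of arbitrary degree and omit shifts. Suppose that there are a cofiber sequence $R\xrightarrow{\iota}M\xrightarrow{\pi}R$ and maps $f_i\colon R\to M$, $g_i\colon M\to R$ for $1\leq i\leq3$, with $g_if_j=\delta_{ij}$. Put $a_i=g_i\iota$ and $c_i=\pi f_i$ in $\pi_*R$.

Let $\{i,j,l\}=\{1,2,3\}$. By graded commutativity, and for suitable signs, $\pi$ annihilates $f_ic_j\pm f_jc_i$, and $a_ig_j\pm a_jg_i$ annihilates $\iota$. Hence there are homogeneous elements $u,v\in\pi_*R$ with
\begin{align*}
f_ic_j\pm f_jc_i=\iota u,\qquad a_ig_j\pm a_jg_i=v\pi.
\end{align*}
Composing the first equation with $g_i$ and with $g_l$, and the second with $f_j$, we find
\begin{align}
\label{eq:two}
c_j=a_iu,\qquad a_lu=0,\qquad a_i=vc_j.
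\end{align}
Thus $a_i$ and $c_j$ generate the same ideal whenever $i\neq j$. It follows that each of the six elements $a_1,a_2,a_3,c_1,c_2,c_3$ generates the same ideal $\mathfrak a$.

Localize $\pi_*R$ at a maximal homogeneous ideal. If $u$ becomes a unit, then $a_l=0$ there by \eqref{eq:two}. If it does not, then $c_j=\pm vuc_j$, where $vu$ is a nonunit of degree zero, and so $c_j=0$ there. In both cases the localization of $\mathfrak a$ is zero. Since the maximal ideal was arbitrary, $\mathfrak a=0$.

In particular $g_1\iota=0$, so $g_1$ factors through $\pi$. We also have $\pi f_1=0$. Therefore $1=g_1f_1=0$, which contradicts the assumption that $R$ is nonzero.
\end{proof}

\end{document}
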